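\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Sy}{S^{\rm sym}}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf\Large Yang-Mills Models in the Causal Approach:\\[2mm] Gauge Invariance in All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{abstract}
\noindent
We consider Yang-Mills models with arbitrary numbers of massless and massive vector fields,
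Higgs fields and Dirac fields with chiral couplings. We prove that, if no neutral Higgs field is
massless, causal gauge invariance up to the third order implies gauge invariance in all orders,
loops included, and we determine all Lagrangians with this property. If there are massless
neutral Higgs fields, the same holds after a term linear in these fields is added to the
Lagrangian. In particular, the standard model is gauge invariant in all orders.
\end{abstract}
\end{titlepage}

\section{Introduction}

In the causal approach \cite{EG} the scattering matrix is a formal series in a switching function.
Its coefficients, the chronological products, are built one order at a time from the Bogoliubov
axioms, and each step leaves a quasi-local term undetermined. For particles of spin $1$ one works
in a Fock space with ghosts, where a gauge charge $Q$ with $Q^2=0$ selects the physical states.
Let $d_Q$ be the graded commutator with $Q$. The interaction Lagrangian $T=T^{\emptyset}$ is the
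first of a chain of Wick polynomials $T^I$, antisymmetric in the Lorentz indices $I$, with
\be
d_QT^I=i\,\p_\mu T^{I\mu}.\label{first}
\ee
The model is {\it gauge invariant in order $n$} if the undetermined terms can be chosen such that
\be
d_QT^{I_1,\dots,I_n}=i\sum_{l=1}^n(-1)^{|I_1|+\dots+|I_{l-1}|}
\frac{\p}{\p x_l^\mu}T^{I_1,\dots,I_l\mu,\dots,I_n}.\label{gauge}
\ee

The lowest of these identities determine the form of the standard model \cite{DS,Sc}.
Grigore \cite{G15} worked out the conditions for $n\le2$ with an arbitrary number of Higgs fields
and gave a list of electroweak solutions. The third order is studied in \cite{Gax,G19}. For all $n$
the identities are known for tree graphs \cite{Du05}; see \cite{Re} for a recent string-localized
analogue. With loops they are known for quantum electrodynamics \cite{DKS} and for massless
$SU(N)$ models \cite{Hu,G07,G18}; for the abelian Higgs model see \cite{Du15}. A general argument
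was put forward in \cite{G01}, but the later papers \cite{G07,G18} of the same author prove
invariance in all orders only for special models and leave the general case as a goal.

A related problem is the quantum master equation, in a region where the coupling is constant.
Hollands \cite{Ho} solved it for pure Yang-Mills theory. The result closest to ours is the
Adler-Bardeen theorem of Zahn \cite{Za}. It covers chiral matter, also on curved space-times, in the
unbroken phase and with at most one abelian factor; the broken phase is sketched there. For the Green
functions of the electroweak model see \cite{Kr98}. The identities (\ref{gauge}) ask for more,
because the switching function is arbitrary and the first order is prescribed.

In this paper we solve (\ref{gauge}) in all orders for the general trilinear Lagrangian, with any
number of massive vector fields, Higgs fields and abelian factors. The result is
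Theorem \ref{main}: no obstruction appears after the third order, except that a linear term may be
needed when a neutral Higgs field is massless.

Several ideas in the proof come from elsewhere. We use a version of the ghost equation, known from
the Landau gauge \cite{BPS}, and the standard methods of local BRST cohomology \cite{BBH}.
Anomalies beyond one loop are excluded with a local coupling, an idea of Kraus \cite{Kr02}. Mass
terms are moved from the interaction to the free action, as in perturbative agreement \cite{HW};
we do this by rotating two copies of the fields into each other. The last step restores the switching
function.

Section \ref{lag} describes the models and states the theorem. Section \ref{pert} contains the facts
we need about perturbation theory and the necessary conditions. The cohomology is computed in
Section \ref{coh} and the proof is completed in Section \ref{all}. Section \ref{sm} treats the
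standard model.

\section{The Yang-Mills Lagrangian\label{lag}}

\subsection{First Order of the Perturbation Theory}

We follow the notation of \cite{G15}. For $a\in I_1\cup I_2$ there are a vector field $v_a^\mu$ and
ghosts $u_a,\tu_a$ of mass $m_a$, with $m_a=0$ on $I_1$ and $m_a>0$ on $I_2$. For $a\in I_2$ there is
also a scalar $\Phi_a$ of mass $m_a$. The Higgs fields $\Phi_j$, $j\in I_3$, have masses $\mu_j\ge0$,
and the Dirac fields $\Psi$ have a diagonal mass matrix $M$. Fields and masses not defined for a given
index are zero. We have $d_Qu=d_Q\Psi=0$ and
\be
d_Qv_a^\mu=i\,\p^\mu u_a,\qquad d_Q\Phi_a=i\,m_au_a,\qquad
d_Q\tu_a=-i\,(\p\cdot v_a+m_a\Phi_a).
\ee
Put $F_a^{\mu\nu}=\p^\mu v_a^\nu-\p^\nu v_a^\mu$ and $\phi_a^\mu=\p^\mu\Phi_a-m_av_a^\mu$. Up to trivial
terms, the trilinear solutions of (\ref{first}) of canonical dimension at most $4$ are \cite{G15,G19}
\begin{align}
T&=f_{abc}\left(\tfrac12v_{a\mu}v_{b\nu}F_c^{\nu\mu}+u_av_b^\mu\p_\mu\tu_c\right)
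+f'_{abc}\left(\Phi_a\phi_b^\mu v_{c\mu}+m_b\Phi_a\tu_bu_c\right)\nonumber\\
&\quad+\tfrac16f''_{abc}\Phi_a\Phi_b\Phi_c+j_a^\mu v_{a\mu}+j_a\Phi_a,\label{T}\\
T^\mu&=f_{abc}\left(u_av_{b\nu}F_c^{\nu\mu}-\tfrac12u_au_b\p^\mu\tu_c\right)
+f'_{abc}\Phi_a\phi_b^\mu u_c+j_a^\mu u_a,\nonumber\\
T^{\mu\nu}&=\tfrac12f_{abc}u_au_bF_c^{\mu\nu},\qquad\qquad T^I=0\quad(|I|>2).\nonumber
\end{align}
Here $j_a^\mu=\sum_\pm\bar\Psi t_a^\pm\gamma^\mu\gamma_\pm\Psi$,
$j_a=\sum_\pm\bar\Psi s_a^\pm\gamma_\pm\Psi$ and $\gamma_\pm=\frac12(1\pm\gamma_5)$. As in
\cite{Sc,G19}, quartic couplings enter as finite renormalizations of the second order.

Let $\g$ be the Euclidean space with orthonormal basis $e_a$, $a\in I_1\cup I_2$, and let $E$ be the
Euclidean space in which $\Phi$ takes its values. Define
\be
[e_a,e_b]=f_{abc}e_c,\quad\rho(e_c)_{ba}=f'_{abc},\quad\beta(e_a)_b=m_a\delta_{ab},\quad
\tau(e_a)=-i\sum_\pm t_a^\pm\gamma_\pm .
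\ee
The constants $f,f',f''$ are real, $f$ and $\rho(\xi)$ are antisymmetric, $f''$ is symmetric, $t_a^\pm$
is Hermitian and $(s_a^\pm)^\dagger=s_a^\mp$. The remaining first order relations are
\begin{gather}
\rho(\xi)\beta(\zeta)-\rho(\zeta)\beta(\xi)=\beta([\xi,\zeta]),\label{cocycle}\\
m_cs_c^\pm=i\,(Mt_c^\pm-t_c^\mp M),\qquad m_cf''_{abc}=f'_{abc}(\mu_a^2-\mu_b^2)
\qquad(c\in I_1\cup I_2).\label{masses}
\end{gather}
We assume all this throughout. We shall need two further conditions.

\begin{itemize}
\item[(H)] $\g$ is a Lie algebra, $\rho$ and $\tau$ are representations, and there is a real quartic
form $U_4$ such that $\bar\Psi M\Psi-j_a\Phi_a$ and
$U=\frac12\mu_j^2\Phi_j^2-\frac16f''_{abc}\Phi_a\Phi_b\Phi_c+U_4(\Phi)$ are invariant under
\be
\cL_\xi\Phi=\beta(\xi)-\rho(\xi)\Phi,\qquad\cL_\xi\Psi=-\tau(\xi)\Psi\qquad(\xi\in\g).\label{rigid}
\ee
\item[(F)] ${\rm Tr}\,(t_a^+\{t_b^+,t_c^+\})={\rm Tr}\,(t_a^-\{t_b^-,t_c^-\})$ for all $a,b,c$.
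\end{itemize}

A linear combination of Higgs fields is {\it neutral} if it is annihilated by $\rho(e_a)$ for all
$a\in I_1$. The chronological products $T^{I_1,\dots,I_n}$ are required to obey the Bogoliubov axioms
(graded symmetry, Poincar\'e covariance, causality, unitarity, initial condition) and to vanish if some
$|I_l|>2$. Their finite renormalizations are restricted by ghost number and power counting.

\begin{thm}\label{main}
If no neutral Higgs field is massless, the following are equivalent:
\begin{itemize}
\item[(a)] $T$ is gauge invariant up to the third order;
\item[(b)] conditions {\rm(H)} and {\rm(F)} hold;
\item[(c)] $T$ is gauge invariant in all orders.
\end{itemize}
In general, (a) implies (b), and (b) implies that there is a massless neutral combination
$\lambda_j\Phi_j$, possibly zero, such that $T+\lambda_j\Phi_j$ is gauge invariant in all orders.
Any $U_4$ allowed by {\rm(H)} can be prescribed as the quartic coupling at tree level.
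\end{thm}

\subsection{Antifields}

Let $\chi$ run over the classical fields $v,\Phi,\Psi,\bar\Psi,u,\tu$. We give them the {\it weights}
$1,1,\frac32,\frac32,0,2$, and a derivative has weight $1$. In ghost number zero the weight is the
canonical dimension. The antifield $\chi^*$ has the opposite parity, ghost number $-1-gh(\chi)$ and
weight $4-w(\chi)$.

A {\it density} is a Lorentz covariant polynomial in these variables and their derivatives. A
{\it functional} $\int\omega$ is a scalar density modulo divergences. We use the algebraic Poincar\'e
lemma \cite{BBH}: a conserved antisymmetric tensor without constant term is the divergence of an
antisymmetric tensor of lower weight. The antibracket is
\be
(F,R)=\int\sum_\chi\left(\frac{\delta_RF}{\delta\chi}\frac{\delta_LR}{\delta\chi^*}
-\frac{\delta_RF}{\delta\chi^*}\frac{\delta_LR}{\delta\chi}\right).
\ee
Every equation solved below is linear in the unknown and compatible with conjugation. So all actions
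can be taken real, and we shall not mention this again.

Put $G_{\mu\nu}=F_{\mu\nu}+[v_\mu,v_\nu]$, $D\Phi=\p\Phi+\rho(v)\Phi-\beta(v)$,
$D\Psi=\p\Psi+\tau(v)\Psi$ and
\be
L=-\tfrac14G^2+\tfrac12(D\Phi)^2+\tfrac i2\bar\Psi\gamma^\mu\overleftrightarrow{D}_{\!\mu}\Psi
-\bar\Psi M\Psi+j_a\Phi_a-U,
\ee
\be
dv=\p u+[v,u],\quad du=-\tfrac12[u,u],\quad d\Phi=\beta(u)-\rho(u)\Phi,\quad d\Psi=-\tau(u)\Psi.
\label{brst}
\ee
Under (H) we have $d^2=0$ and $dL=0$. Therefore
\be
S^{\rm cl}=\int\Big(L-\sum_{\chi\ne\tu}(d\chi)\chi^*-\tfrac12\tu^*\cdot\tu^*\Big)
\ee
satisfies $(S^{\rm cl},S^{\rm cl})=0$. For an odd functional $Y$ of the fields,
$\Theta_Y=\exp(Y,\cdot)$ is the canonical substitution $\chi^*\to\chi^*+\delta Y/\delta\chi$. With
\be
Y_0=-\int\tu_a\,\p\cdot v_a,\qquad Y_m=-\int m_a\tu_a\Phi_a,\qquad Y_3=-\tfrac12\int u\cdot[\tu,\tu]
\ee
we define two gauge-fixed actions,
\be
S^{\rm H}=\Theta_{Y_0+Y_m}S^{\rm cl},\qquad\Sy=\Theta_{Y_0+Y_3}S^{\rm cl}.
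\ee
The first is the 't~Hooft-Feynman gauge. Its quadratic part $S_0$ describes the free fields above, and
we put $d_0=(S_0,\cdot)$. Both actions have the same quadratic part of weight exactly $4$, the massless
free action $S_0^0$.

Split (\ref{brst}) into its linear and quadratic parts, $d=d_0+d_1$, and let $L_2,L_3$ be the quadratic
and cubic parts of $L$. The cubic part of $S^{\rm H}$ has the density
\be
\hat T=L_3-\sum_{\chi\ne\tu}(d_1\chi)\hat\chi^*,\qquad
\hat v^*=v^*+\p\tu,\quad\hat\Phi_a^*=\Phi_a^*-m_a\tu_a,
\ee
with $\hat\chi^*=\chi^*$ for the other fields. It reduces to $T$ when the antifields vanish. The next
lemma does not use (H).

\begin{lemma}\label{chain}
Put $\hat T^\mu=T^\mu-\frac12f_{abc}u_au_bv_c^{*\mu}$ and $\hat T^I=T^I$ for $|I|\ge2$. Then
$d_0\hat T^I=\p_\mu\hat T^{I\mu}$.
\end{lemma}

\begin{proof}
The first order relations say that $d_0L_3+d_1L_2=0$ and $d_0d_1+d_1d_0=0$. We have
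$d_0u_a^*=m_a\hat\Phi_a^*-\p\cdot\hat v_a^*$, and the other $d_0\hat\chi^*$ are the Euler derivatives of
$L_2$. Hence
\[
d_0\hat T=\p_\mu\Big(d_1u\cdot\hat v^{*\mu}-\sum_\chi d_1\chi\,\frac{\p L_2}{\p(\p_\mu\chi)}\Big)
=\p_\mu\hat T^\mu .
\]
Next, $d_0\hat v_c^{*\mu}=\p_\nu F_c^{\nu\mu}-m_c\phi_c^\mu$ gives
\[
d_0\hat T^\mu=\p_\nu T^{\mu\nu}
+\tfrac12\left(f_{abc}m_c-f'_{cab}m_a+f'_{cba}m_b\right)u_au_b\phi_c^\mu ,
\]
and the bracket vanishes by (\ref{cocycle}). Finally $d_0T^{\mu\nu}=0$.
\end{proof}

\section{Perturbation Theory\label{pert}}

\subsection{The Anomalous Ward Identity}

We use the off-shell formalism \cite{Du}, in which chronological products are functionals of classical
fields. Antifields and other external fields are never contracted. To return to the Fock space one puts
$\hbar=1$ and $\chi^*=0$ and reads polynomials as Wick polynomials; then $d_0$ becomes $-i\,d_Q$.

We fix {\it reference products} ${\cal T}_n$ for the free actions $S_0$ and $S_0^0$ and for their sum.
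They obey the Bogoliubov axioms, with ${\cal T}_1F=F$, and power counting. They commute with space-time
and functional derivatives, and a linear argument is simply contracted with Feynman propagators.

We construct them graph by graph. Every propagator is a differential operator applied to scalar
propagators, so it is enough to renormalize scalar graphs. We do this covariantly under the full Lorentz
group, and in a way that depends only on the graph, its masses and its derivatives. (Apply the scalar
construction of \cite{Du} with a separate field for each line.) Internal and spinor indices are
contracted afterwards. The reference products are then invariant under every internal symmetry of the free
action.

In this subsection $S_0$ stands for any of these free actions. For a local $F$ with compactly supported
coefficients put $\cS(F)=\sum_n\frac{(i/\hbar)^n}{n!}{\cal T}_n(F,\dots,F)$. Let $\cN_\chi$ and $\cN_*$
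count fields and antifields. The {\it degree} is the eigenvalue of
\be
N=\cN_\chi+\cN_*-2+2\hbar\,\p_\hbar .
\ee
A prime denotes the derivative with respect to $F$. We quote the following result from
\cite{BD,Ho,Fr}. General free actions are treated in \cite{Fr}, and the properties are collected in
\cite[Sect.~2]{Za}.

\begin{prop}\label{ward}
There are graded symmetric multilinear maps $\cA_n$, $n\ge2$, such that, with $S=S_0+F$ and
$\cA(F)=\sum_n\frac1{n!}\cA_n(F,\dots,F)$,
\be
d_0\cS(F)=\cS'(F)\cM(S),\qquad\cM(S)\equiv\tfrac12(S,S)+\cA(F).\label{awi}
\ee
\begin{itemize}
\item[\rm(A1)] The $\cA_n$ are local, Poincar\'e covariant, of order $\hbar$, and raise the ghost number
by one.
\item[\rm(A2)] The degree is additive under $\cA_n$, and $w-4$ is subadditive.
\item[\rm(A3)] Derivatives with respect to fields and antifields act on $\cA_n$ by the Leibniz rule,
and $\cA_n$ vanishes if an argument is at most linear in the fields and antifields.
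\end{itemize}
\end{prop}

Equation (\ref{awi}) determines the $\cA_n$ recursively. So they have the symmetries of the reference
products, and they are sums over connected graphs with the usual index contractions. By (A3) these graphs
have no vertex with a single line, and a quadratic argument contributes no field to the result.

Put $q_S=\cM'(S)=(S,\cdot)+\cA'(F)$. From $d_0^2=0$ we get $q_S\cM(S)=0$. Differentiating this in a
direction $R$, and using (A2), we obtain
\begin{gather}
q_S^2R=(\cM(S),R)\pm\cA''(F)(\cM(S),R),\label{q2}\\
q_SNS=N\cM(S).\label{scale}
\end{gather}

The $\cA_n$ are differential operators with constant coefficients. We may therefore replace coefficient
functions by $1$, and the identities between the $\cA_n$ remain true for functionals in the sense of
Section \ref{lag}. With an external function $\eta$ we define $q_S$ on densities by
$q_S\int\eta\,\omega=\int\eta\,q_S\omega$. It commutes with $\p_\mu$ and with $\int$.

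A series $S=S^{(0)}+\hbar S^{(1)}+\dots$ of functionals of ghost number $0$ and weight $\le4$ is
{\it admissible} if $S^{(0)}-S_0$ has no linear terms and no quadratic terms of weight $4$. Then $\cA(F)$
and its derivatives are finite sums in each order of $\hbar$. Indeed, each quadratic argument from
$S^{(0)}-S_0$ lowers the weight of the result. The other contributing arguments have positive degree, so
their number is bounded by (A2), because bounded weight and fixed ghost number bound the number of factors
in the result.

\subsection{Second and Third Order Gauge Invariance\label{low}}

We complete the switching function $g=g_\emptyset$ with external fields $g_\mu$ and
$g_{\mu\nu}=-g_{\nu\mu}$, where $g_I$ has weight $|I|$, ghost number $-|I|$ and parity $(-1)^{|I|}$. Define
an odd derivation by
\be
\delta_gg=0,\qquad\delta_gg_\mu=\p_\mu g,\qquad\delta_gg_{\mu\nu}=\p_{[\mu}g_{\nu]} .
\ee
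It lowers by one the total number $p$ of indices on the factors $g_I$. The families of chronological
products allowed in Theorem \ref{main} are the coefficients of the $g_I$ in $\cS(V)$, where
\be
V=V_1+V_2+\dots,\qquad V_1=\int\sum_Ig_I\hat T^I ,
\ee
and $V_n$ is local, of order $n$ in the $g_I$, of ghost number $0$ and of weight $\le4$. This is the usual
description of the finite renormalizations \cite{EG,Du}. By (\ref{awi}),
\be
(d_0+\delta_g)\cS(V)=\cS'(V)\cK(V),\qquad\cK(V)\equiv\delta_gV+\cM(S_0+V).\label{K}
\ee
The identities (\ref{gauge}) say that the left side vanishes in the Fock space. The first order of
$\cK(V)$ vanishes by Lemma \ref{chain}. Its lowest non-zero order is annihilated by $d_0+\delta_g$, because
this operator has square zero.

\begin{prop}\label{nec}
Gauge invariance up to the third order implies {\rm(H)} and {\rm(F)}.
\end{prop}

\begin{proof}
Condition (F) is the cancellation of the axial anomaly. Its necessity in the third order is shown in
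\cite{Gax}. We prove (H), which includes the second order relations of \cite{G15}.

Let ${\cal J}$ be the ideal generated by the $\chi^*$, the $d_0\chi^*$ and their derivatives. It consists of
the densities that vanish in the Fock space. Its generators are independent and form contractible pairs. So
a $d_0$-closed element of ${\cal J}$ is $d_0$ of a density, of no greater weight, in which every term
contains an antifield.

Let $R$ be the second order of $\cK(V)$. It vanishes in the Fock space, so its density
$\frac12\sum g_I\,\delta R/\delta g_I$ lies in ${\cal J}$. The component of $R$ with the largest $p$ is
$d_0$-closed. By descending induction on $p$ we can therefore cancel $R$ by adding terms with antifields to
$V_2$. This does not change the products in the Fock space. We repeat the argument in the third order and then
put $g=1$, $g_\mu=g_{\mu\nu}=0$.

A term of ghost number $0$ and weight $\le4$ has at most four factors. If it has four, it contains no
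antifields and no spinors. Let $F_1=\int\hat T$ and let $H$ be the quartic part of $V_2$. The terms with four
factors in the second order and with five factors in the third order give
\be
d_0H+\tfrac12(F_1,F_1)=0,\qquad(F_1,H)=0;
\ee
$\cA$ does not contribute, by (A2). As $F_1$ is free of $\tu^*$, the terms with $\tu^*$ in the first equation
show that $H$ is free of $\tu$, and hence of $u$. Let $-\int U_4$ be the value of $H$ at $v=0$. In the first
equation, the terms with antifields give the Jacobi identity and the representation properties. The terms
$u\Phi\bar\Psi\Psi$ and $u\Phi^3$, together with (\ref{masses}), give the invariance of the Dirac term, and that
of $U$ up to the third power of $\Phi$. The terms $u\Phi^4$ in the second equation give the fourth power.
\end{proof}

\section{The Cohomology of the BRST Operator\label{coh}}

From now on we assume (H), and $d$ denotes $(\Sy,\cdot)$. In $\Theta_{Y_3}S^{\rm cl}$ the quartic ghost terms
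cancel by the Jacobi identity, which leaves
\be
\Sy=\Theta_{Y_0}\Big(S^{\rm cl}+\int[u,\tu]\cdot\tu^*\Big).
\ee
So $d$ acts by (\ref{brst}) and, with $B=\tu^*-\p\cdot v$, by
\be
d\tu=B-[u,\tu],\qquad dB=-[u,B].
\ee
Let $\iota_a$ be the derivative with respect to the undifferentiated $u_a$. The reason for choosing this gauge is
the {\it ghost equation}: $X_a\equiv\iota_a\Sy$ generates the rigid transformations of all fields,
\be
(X_a,\cdot)=d\iota_a+\iota_ad=\cL_a .
\ee
Here $\cL_a$ acts by (\ref{rigid}) on $\Phi$ and $\Psi$, by $[\,\cdot\,,e_a]$ on $v,u,\tu$, and dually on the
antifields. This is clear before $\Theta_{Y_0}$ is applied, and $Y_0$ is invariant and free of $u$.

A density or functional is {\it basic} if all $\iota_a$ and $\cL_a$ annihilate it. The operator $d$ preserves this
property. In a basic density each $u$ is differentiated and so costs one unit of weight. It follows that a basic
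density of positive ghost number and weight $\le4$ lies in the algebra ${\cal Q}$ generated by
$v,\Phi,\Psi,\bar\Psi,u,\tu,B$ and their derivatives: any other antifield has weight $\ge\frac52$ and would require two
factors $\p u$.

\begin{lemma}\label{vev}
There is $\phi_0\in E$ such that $\beta(\xi)=\beta_0(\xi)-\rho(\xi)\phi_0$, where $\beta_0$ takes $\rho$-invariant
values and vanishes on $[\g,\g]$.
\end{lemma}

\begin{proof}
Let $C=\sum_a\rho(e_a)^2$. From (\ref{cocycle}) and the antisymmetry of $f$ we get
$C\beta(\zeta)=\rho(\zeta)\sum_a\rho(e_a)\beta(e_a)$. Now $C$ commutes with $\rho$ and is invertible on the orthogonal
complement of the invariant vectors. This gives $\phi_0$. Projecting (\ref{cocycle}) on the invariant vectors gives the
last claim.
\end{proof}

Let $\sigma$ denote the components of $\Phi$ along the range of $\beta_0$; they are Stueckelberg fields. In the variable
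$\phi_0+\Phi$, $\cL_a$ is the sum of a linear part and a translation of $\sigma$. These are its commuting semisimple and
nilpotent parts. So ``basic'' means invariant under a compact linear group and under constant shifts of $u$ and $\sigma$.

\begin{lemma}\label{poincare}
\begin{itemize}
\item[(i)] A basic functional of ghost number $0$ or $1$ and weight $\le4$ has a basic density of weight $\le4$.
\item[(ii)] A basic scalar of ghost number $1$ or $2$ and weight $\le4$ whose integral vanishes is the divergence of a basic
vector of weight $\le3$.
\item[(iii)] A conserved basic vector of ghost number $2$ and weight $\le3$ is the divergence of a basic antisymmetric tensor
of weight $\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent a term with $r$ factors by a polynomial in their momenta $k_1,\dots,k_r$. A total derivative is multiplication by
$k=\sum k_i$, and a functional is a polynomial on the subspace $k=0$. Shift invariance means vanishing at $k_i=0$ whenever the
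$i$-th factor is $u$ or $\sigma$. We can average over the compact group and over permutations, and project on Lorentz
covariants, at the end.

If some factor is neither $u$ nor $\sigma$, we use $k$ as a variable in place of its momentum. The shift conditions then do not
involve $k$. So (i) is obvious, and (ii) and (iii) are the exactness of the Koszul complex of the four components of $k$.

Suppose that all factors are $u$ or $\sigma$. In (ii) and (iii), weight and Lorentz covariance leave only $r\le2$. The case $r=1$
is immediate. For $r=2$ take any covariant primitive. In (ii) its value at $k_1=0$ is $h(k_2^2)k_2^\mu$ with $k_2^2h=0$, so it
vanishes. In (iii) that value is an antisymmetric tensor built from one vector, so it vanishes too. The same holds at $k_2=0$.

In (i) the polynomial has order at least $r-1$. The weight bound leaves $r\le2$ and $u\sigma\sigma$ with the polynomial
$k_1\cdot k_2$. The latter does not vanish at $k_3=0$ and is excluded. For $r=1$ the functional is zero. For $r=2$ it is
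$k_1^2h(k_1^2)$, and we replace $k_1^2$ by $-k_1\cdot k_2$.
\end{proof}

\begin{lemma}\label{acyclic}
A $d$-closed basic density in ${\cal Q}$ of positive ghost number is $d$ of a basic density of no greater weight.
\end{lemma}

\begin{proof}
On basic densities $d$ agrees with the differential $d'$ obtained by putting the undifferentiated $u$ to zero. We use the
generators of \cite[Sect.~8]{BBH}. These are $x=\p_{(\mu_1}\cdots\p_{\mu_{r-1}}v_{\mu_r)}$,
$y=d'x=\p_{\mu_1}\cdots\p_{\mu_r}u+\dots$ and the independent covariant derivatives $z$ of $G,\Phi,\Psi,\bar\Psi,\tu,B$. The change
of generators respects the bounds on the weight, and $d'z$ depends only on $z$. The derivation $h=\sum x\,\p/\p y$ commutes with
$\cL_a$, and $d'h+hd'$ counts the factors $x$ and $y$. Every monomial of positive ghost number contains a factor $y$, so $h$ gives the
primitive.
\end{proof}

\begin{lemma}\label{descent}
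Let $b$ be a scalar density and $a$ a functional, both basic, $d$-closed, of ghost number $1$ and of weight $\le4$.
\begin{itemize}
\item[(i)] If $\int b=0$, then $b=d\,\p_\mu Z^\mu$ with $Z^\mu$ basic of weight $\le3$.
\item[(ii)] After subtracting $d$ of a basic functional of weight $\le4$, $a$ contains only $v,\Phi,\Psi,\bar\Psi,u$.
\item[(iii)] Let $\kappa_{abc}\,\epsilon^{\mu\nu\rho\sigma}\p_\mu u_av_{b\nu}\p_\rho v_{c\sigma}$ be the term of this type in $a$. If the
totally symmetric part $\kappa_{(abc)}$ vanishes, then $a$ is $d$ of a basic functional of weight $\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{poincare}, $b=\p_\mu K^\mu$ and $dK^\mu=\p_\nu K^{\mu\nu}$. The density $dK^{\mu\nu}$ is basic, of ghost number $3$ and
weight $\le2$, so it is zero. Lemma \ref{acyclic} gives $K^{\mu\nu}=dZ^{\mu\nu}$ and then $K^\mu-\p_\nu Z^{\mu\nu}=dZ^\mu$.

(ii) By weight, $a=a'+\int(B\cdot R+\tu\cdot R')$ with $a',R,R'$ free of $B$ and $\tu$. Subtracting $d\int\tu\cdot R$ removes the term with
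$B$. The part of $da=0$ containing $B$ then shows that the new $R'$ is zero.

(iii) Let $\omega$ be a basic density of $a$. Then $d\omega=\p_\mu\omega^\mu$ with $\omega^\mu$ basic. The vector $d\omega^\mu$ has ghost number
$3$ and weight $\le3$, so
\[
d\omega^\mu=c_{abc}\,\epsilon^{\mu\nu\rho\sigma}\p_\nu u_a\p_\rho u_b\p_\sigma u_c+c'_{abc}\,\p^\mu u_a\,\p^\nu u_b\p_\nu u_c ,
\]
with $c$ symmetric and $c'$ antisymmetric in $b,c$. It is conserved, and the terms with $\Box u$ in its divergence give $c'=0$. The terms
$\epsilon\,\p u\,\p u\,\p v$ in $d\omega=\p_\mu\omega^\mu$ show that the only term of $\omega^\mu$ with the tensor $\epsilon$ is
$\pm\kappa_{(ab)c}\epsilon^{\mu\nu\rho\sigma}\p_\nu u_a\p_\rho u_bv_{c\sigma}$. Hence $c_{abc}=\pm\kappa_{(abc)}=0$. By Lemma \ref{acyclic},
$\omega^\mu=dZ^\mu$, and then the closed density $\omega-\p_\mu Z^\mu$ is exact.
\end{proof}

\section{Gauge Invariance in All Orders\label{all}}

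We assume (H) and (F). A {\it solution} is a pair $(S,o)$, with $S$ admissible and $o$ a series of densities of ghost number $0$ and weight
$\le4$, such that
\be
\cM(S)=0,\qquad q_So=0,\qquad\int o=NS.\label{sol}
\ee
The first two equations say that $S+\int\eta\,o$ solves the quantum master equation to first order in $\eta$. The third says that a constant
$\eta$ changes the coupling constant. We first find a solution for the free action $S_0^0$, then for $S_0$, and finally we solve $\cK(V)=0$.

\subsection{Massless Free Fields}

In this subsection the reference products are those of $S_0^0$. All mass terms belong to the interaction $F=S-S_0^0$.

\begin{lemma}\label{charge}
The $\cL_a$ commute with the $\cA_n$, and $\cA'(F)X_a=0$ for every $F$.
\end{lemma}

\begin{proof}
The linear part of $\cL_a$ is a symmetry of the reference products. The shift of $\Phi$ is covered by (A3) in both statements. It remains to treat
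the bilinear part $X$ of $X_a$, for which we use the charge argument of \cite{DF}.

Let $F$ be supported in a double cone. Let $X_f$ be $X$ smeared with a test function $f$ equal to $1$ near this double cone. Differentiate (\ref{awi})
in the direction $X_f$ and take the value $\langle\cdot\rangle$ at zero fields and antifields. The left side gives zero. So does the term in which $X_f$ is
an argument of $\cS$, because $X_f$ contains an antifield. Thus
\[
\big\langle\cS'(F)\big(d_0X_f+(F,X_f)+\cA'(F)X_f\big)\big\rangle=0 .
\]
The second term vanishes by the invariance of the products. At zero antifields, $d_0X_f$ is $\pm\int\p_\mu f\,J^\mu$, with $J$ the free Noether current. Split
$\p f$ into a part whose support avoids the past of the double cone and a part whose support avoids its future. By causality and current conservation, the first
term is then the vacuum average of the commutator of $\cS(F)$ with the Noether charge, which is zero.

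Hence $\langle\cS'(F)\cA'(F)X_f\rangle=0$. By induction on $n$, $\langle\cA_{n+1}(X_f,F,\dots,F)\rangle=0$ for all $F$. By (A3) these values determine all
functional derivatives, so $\cA_{n+1}(X_f,F,\dots,F)=0$.
\end{proof}

Suppose that $S-\Sy$ is basic. Then $\iota_aF=X_a$ and $\cL_aF=0$. By Lemma \ref{charge} and (A3), $\cM(S)$ is basic, and $q_S$ maps basic functionals and densities to
basic ones.

Let $Y=\int\sum\chi^*\chi$, so that $(\cdot,Y)=\cN_\chi-\cN_*$, and put
\be
O=\tfrac12(NS-q_SY)=(\cN_*-1+\hbar\,\p_\hbar)S-\tfrac12\cA'(F)Y.\label{O}
\ee
The first term is basic because $X_a$ is linear in the antifields. The second is basic by Lemma \ref{charge} and (A3), because $\iota_aY$ and $\cL_aY$ are linear. The classical
part of $O$ is $-\frac12\int\tu^*\cdot\tu^*-\Sy|_{\chi^*=0}$, which is the integral of
\be
o_0=-L-\tfrac12\,d\big(\tu\cdot(\tu^*+\p\cdot v)\big).
\ee
This density is basic and $d$-closed, and it contains no antifield except $\tu^*$.

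\begin{lemma}\label{local}
Let $S-\Sy$ be basic and of order $\hbar$, and let $\cM(S)=O(\hbar^l)$, $1\le l\le\infty$. Then $O$ has a basic density $\omega=o_0+\hbar\,o_1+\dots$ of weight $\le4$ with
$q_S\omega=O(\hbar^l)$.
\end{lemma}

\begin{proof}
By (\ref{q2}) and (\ref{scale}), $q_SO=O(\hbar^l)$. Choose basic densities $o_k$ by Lemma \ref{poincare}. Suppose that $q_S\omega=\hbar^kb+\dots$ with $1\le k<l$. Then $b$ is basic,
$\int b=0$, and $db=0$ by (\ref{q2}). By Lemma \ref{descent}(i) we can remove $b$ by adding a basic divergence to $o_k$.
\end{proof}

\begin{prop}\label{massless}
For the free action $S_0^0$ there is a solution $(S,o)$ with $S=\Sy+O(\hbar)$ and $S-\Sy$ basic.
\end{prop}

\begin{proof}
Suppose that $S-\Sy$ is basic and $\cM(S)=\hbar^la+O(\hbar^{l+1})$. Then $a$ is basic, of ghost number $1$ and weight $\le4$, and $da=0$. We show that $a=dc$ with $c$ basic of weight
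$\le4$. Replacing $S$ by $S-\hbar^lc$ then completes the induction step.

Let $l=1$. The coefficient $\kappa_{abc}$ of Lemma \ref{descent} comes from one-loop graphs with external lines $u,v,v$ and without mass insertions. The tensor $\epsilon$ can only arise
from a spinor trace, so these graphs are the fermion triangles. Their index factor is ${\rm Tr}\,(t_a^+t_b^+t_c^+)-{\rm Tr}\,(t_a^-t_b^-t_c^-)$, in one of the two cyclic orders. So
$\kappa_{(abc)}=0$ by (F), and Lemma \ref{descent}(iii) applies.

Let $l\ge2$. By Lemma \ref{descent}(ii) we can change $S$ in order $\hbar^l$ so that $a$ contains only $v,\Phi,\Psi,\bar\Psi,u$. From (\ref{q2}), (\ref{scale}) and (\ref{O}),
\be
q_SO=\tfrac12\hbar^l\big[(\cN_\chi+2l-2)a-\cN_\chi a\big]+O(\hbar^{l+1})=(l-1)\hbar^la+O(\hbar^{l+1}).
\ee
Take $\omega$ from Lemma \ref{local} and write $q_S\omega=\hbar^lb+\dots$. Then $b$ is basic and $\int b=(l-1)a$. By (\ref{q2}),
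\be
\int\eta\,db=\Big(a,\int\eta\,o_0\Big)=0,
\ee
because $a$ contains no antifields and $o_0$ contains no antifield conjugate to a variable of $a$. So $b$ is closed as a density, and it is exact by Lemma \ref{acyclic}. Since $l\ne1$, $a$ is exact.

This gives $S$ with $\cM(S)=0$. We apply Lemma \ref{local} with $l=\infty$ and put $o=2\omega+q_S\sum\chi^*\chi$.
\end{proof}

\subsection{Massive Free Fields}

Solutions can be carried along canonical transformations.

\begin{lemma}\label{flow}
Let $(S,o)$ be a solution and let $Y=\int y$ have ghost number $-1$ and weight $\le4$. Suppose that the classical flow $\dot S=(S,Y)$ keeps $S^{(0)}$ admissible. Then the equation
\be
\dot{\tilde S}=q_{\tilde S}\int(y+\eta\,Ny),\qquad\tilde S=S+\int\eta\,o\pmod{\eta^2},\label{ode}
\ee
defines a solution for every value of the flow parameter.
\end{lemma}

\begin{proof}
In each order of $\hbar$, (\ref{ode}) is a linear differential equation in a finite-dimensional space, with a source given by the lower orders. So it can be solved globally. By (\ref{q2}),
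$\cM(\tilde S)$ obeys a homogeneous linear equation and remains zero. By (A2), $NS$ obeys the same linear equation as $\int o$.
\end{proof}

\begin{prop}\label{massive}
For the free action $S_0$ there is a solution $(S,o)$ with $S=S^{\rm H}+O(\hbar)$ whose linear terms of order $\hbar$ are $\hbar\int\lambda_j\Phi_j$, with $\lambda_j\Phi_j$ massless and neutral. The classical
part of $o$, taken at zero spinors, is invariant under space reflection.
\end{prop}

\begin{proof}
Lemma \ref{flow} with $Y=Y_3-Y_m$ turns the solution of Proposition \ref{massless} into a solution with classical part $S^{\rm H}$, still for the free action $S_0^0$.

Now take two copies $\chi_1,\chi_2$ of all fields and antifields, with the free action $S_0[\chi_1]+S_0^0[\chi_2]$. The action $\Sigma=S_0[\chi_1]+S[\chi_2]$ and the density $o[\chi_2]$ form a solution of the doubled
model. Apply Lemma \ref{flow} with
\[
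Y=\int\sum(\chi_2^*\chi_1-\chi_1^*\chi_2).
\]
The classical flow replaces $\chi_2$ and $\chi_1$ by
\[
\chi_\alpha=\cos\alpha\,\chi_2+\sin\alpha\,\chi_1,\qquad\chi_\alpha^\perp=\cos\alpha\,\chi_1-\sin\alpha\,\chi_2 .
\]
It preserves the quadratic terms of weight $4$, since these are the same for both copies.

We claim that the solution has the form $\Sigma_\alpha=S_0[\chi_\alpha^\perp]+S_\alpha[\chi_\alpha]$, $o_\alpha[\chi_\alpha]$. Suppose that this holds below a given order of $\hbar$. In the source term of that order, each argument of
the $\cA_n$ is quadratic or depends only on $\chi_\alpha$. Quadratic arguments contribute no fields, so the source depends only on $\chi_\alpha$. This proves the claim.

At $\alpha=\pi/2$ we get $S_0[\chi_2]+S_{\pi/2}[\chi_1]$. No line joins the two copies, so $\cA$ is the sum of its values on each. The value on the second copy contains no fields and has ghost number $1$, so it is zero. Hence
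$(S_{\pi/2},o_{\pi/2})$ is a solution for the free action $S_0$, with classical part $S^{\rm H}$.

Let $\mathfrak h$ be the span of the $e_a$, $a\in I_1$. It is the kernel of $\beta$. By (\ref{cocycle}) it is a subalgebra and $\beta$ is $\mathfrak h$-equivariant. So $\mathfrak h$ acts linearly and preserves $S_0$, the reference products and all
generators used. The linear terms of order $\hbar$ are therefore $\mathfrak h$-invariant combinations of $\int\Phi_a$ and $\int\tu_a^*$. We have
\[
d_0\int\tu_a=\int(\tu_a^*-m_a\Phi_a),\qquad d_0\int\Phi_j^*=-\mu_j^2\int\Phi_j .
\]
A last flow, generated by $\hbar$ times an invariant combination of $\int\tu_a$ and $\int\Phi_j^*$, removes the $\tu_a^*$ and the massive Higgs fields. The remaining term $\hbar\int\lambda_a\Phi_a$ is $d_0$-closed, by the part of degree $1$ of
$\cM(S)=0$. So $\lambda_a=0$ for $a\in I_2$.

Finally, the classical part of $o$ was obtained from $2o_0+d\sum\chi^*\chi$ by classical flows. At zero spinors none of these expressions contains the tensor $\epsilon$.
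\end{proof}

\subsection{The Switching Function}

Take the solution of Proposition \ref{massive}, drop its constant terms and write $q=q_S$. Then $S-S_0=\sum_{n\ge1}F_n$ with $F_n$ of degree $n$, and $F_1=\int(\hat T+\hbar\lambda_j\Phi_j)$. The operator $q-d_0$ raises the degree. Since
$d_0\Phi_j=0$, we may include $\hbar\lambda_j\Phi_j$ in $\hat T$ without affecting Lemma \ref{chain} or (\ref{K}).

\begin{lemma}\label{qchain}
There are densities $O^I=\sum_{n\ge1}O_n^I$, of ghost number $|I|$ and weight $\le4-|I|$, with $O_n^I$ of degree $n$, such that
\be
qO^I=\p_\mu O^{I\mu},\qquad O^I=0\quad(|I|>2),\qquad O_1^I=\hat T^I,\qquad\int O_n^\emptyset=nF_n .
\ee
\end{lemma}

\begin{proof}
Choose $O^\emptyset$ with the last two properties. By (\ref{sol}), $O^\emptyset=o+\p_\mu Z^\mu$. Then $\p_\mu qZ^\mu=qO^\emptyset$, and the part of degree $\le1$ of this is $\p_\mu\hat T^\mu$. So there is an antisymmetric $Z^{\mu\nu}$ such that
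$O^\mu\equiv qZ^\mu+\p_\nu Z^{\mu\nu}$ equals $\hat T^\mu$ in degree $\le1$. Put $O^{\mu\nu}=qZ^{\mu\nu}$. The descent equations follow from $q^2=0$ and $qo=0$.

It remains to show that the part $W^{\mu\nu}$ of degree $\le1$ of $O^{\mu\nu}-T^{\mu\nu}$ vanishes. It is conserved, so it is the divergence of an antisymmetric tensor of rank $3$ and weight $\le1$. Such a tensor contains no spinors and is
proportional to $\epsilon$. Moreover $W^{\mu\nu}$ has at least two factors $u$ and degree $\le1$, so it is classical. By Proposition \ref{massive}, the classical parts of $O^\emptyset,Z^\mu,Z^{\mu\nu}$ at zero spinors can be chosen without $\epsilon$. With this
choice $W^{\mu\nu}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let ${\cal E}$ be the span of the $g_I$ and their derivatives, with the undifferentiated $g$ left out. Let $\cI$ be the ideal generated by ${\cal E}$. Its square is stable under $\p_\mu$, $d_0$ and $\delta_g$. We start from
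\be
V=\sum_{n\ge1}\int\Big(\frac1n\,g^nO_n^\emptyset+g^{n-1}g_\mu O_n^\mu+g^{n-1}g_{\mu\nu}O_n^{\mu\nu}\Big).
\ee
Its first order is $V_1$, and the order $n$ of $\cK(V)$ has degree $n$.

By partial integration, a functional of order $n$ equals
\[
\int(g^nA+g^{n-1}g_\mu A^\mu+g^{n-1}g_{\mu\nu}A^{\mu\nu})
\]
modulo $\int\cI^2$. The densities $A^I$ can be read off from its linearization at $g=1$, $g_\mu=g_{\mu\nu}=0$. With $g=1+\eta$, the linearization of $\cK(V)$ is
\[
(q+\delta_g)\int\big(\eta\,O^\emptyset+g_\mu O^\mu+g_{\mu\nu}O^{\mu\nu}\big),
\]
and this vanishes by Lemma \ref{qchain}. Therefore $\cK(V)\in\int\cI^2$.

Next we show that $\delta_g$ has no cohomology on $\cI^2$ in weight $\le4$. The part of weight $w\ge1$ of ${\cal E}$ is the truncated Koszul complex
\[
{\rm Sym}^{w-2}\otimes\Lambda^2\longrightarrow{\rm Sym}^{w-1}\otimes\Lambda^1\longrightarrow{\rm Sym}^w .
\]
Its only cohomology is the kernel on the left, which is zero for $w\le2$. By the K\"unneth formula, the cohomology of $\cI^2$ has weight $\ge6$.

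The same holds for functionals $R\in\int\cI^2$ in which every term contains a field or antifield. Indeed, the density
\[
(\cN_\chi+\cN_*)^{-1}\sum\Big(\chi\frac{\delta_LR}{\delta\chi}+\chi^*\frac{\delta_LR}{\delta\chi^*}\Big)
\]
represents $R$, lies in $\cI^2$, and is $\delta_g$-closed if $R$ is.

Let $R\in\int\cI^2$ be the lowest non-zero order of $\cK(V)$, say the order $n\ge2$. It has ghost number $1$, so every term contains a field $u$, and $(d_0+\delta_g)R=0$. Its component with the smallest $p$ is $\delta_g$-closed and hence $\delta_g$-exact.
Subtracting $d_0+\delta_g$ of a primitive raises the smallest $p$, and $p\le4$ by the weight bound. So $R=(d_0+\delta_g)R'$, with $R'\in\int\cI^2$ of order and degree $n$, ghost number $0$ and weight $\le4$. We replace $V$ by $V-R'$. Then $\cK(V)$ vanishes up to
the order $n$ and still lies in $\int\cI^2$.

By induction we reach $\cK(V)=0$. Each $V_n$ has degree $n$, so it is a polynomial in $\hbar$ and we can put $\hbar=1$. By (\ref{K}), the chronological products generated by $\cS(V)$ satisfy (\ref{gauge}) for all $n$, with the Lagrangian $T+\lambda_j\Phi_j$. For
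constant $g$, the classical part of $V_2$ is $g^2$ times the quartic part of $S^{\rm H}$, which contains $-\int U_4$.

If no neutral Higgs field is massless, then $\lambda=0$ and (b) implies (c). Clearly (c) implies (a), and (a) implies (b) by Proposition \ref{nec}.
\end{proof}

\section{The Standard Model\label{sm}}

The standard model has $\g=su(3)\oplus su(2)\oplus u(1)$ and a single Higgs field, which is massive. Its potential and Yukawa couplings satisfy (H), and each generation satisfies (F). A left-handed neutrino is described by a Dirac field whose right-handed
part has no gauge couplings.

\begin{cor}
The chronological products of the standard model, with the trilinear Wick ordered Lagrangian {\rm(\ref{T})}, can be chosen such that {\rm(\ref{gauge})} holds for all $n$.
\end{cor}

We can also describe all scalar sectors for the electroweak case of \cite{G15}. There $I_1=\{0\}$, $I_2=\{1,2,3\}$, $f_{210}=\sin\theta\ne0$ and $f_{321}=\cos\theta>0$.

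\begin{cor}
The scalar sectors that satisfy {\rm(H)} are exactly those given by
\begin{itemize}
\item[(i)] an orthogonal representation $\rho$ of $su(2)\oplus u(1)$;
\item[(ii)] a vector $\phi_0$ with $\rho(e_0)\phi_0=0$ and $\rho(e_3)\phi_0\ne0$;
\item[(iii)] an invariant real polynomial $P$ of degree $\le4$, stationary at $\phi_0$, with non-negative Hessian there.
\end{itemize}
Here $\beta=-\rho(\cdot)\phi_0$ and $U(\Phi)=P(\phi_0+\Phi)-P(\phi_0)$. If no neutral Higgs field is massless, each of these models is gauge invariant in all orders, also when coupled to Dirac fields that satisfy {\rm(H)} and {\rm(F)}.
\end{cor}

\begin{proof}
The map $\beta_0$ of Lemma \ref{vev} vanishes on $e_0$ and on $su(2)$. These span $\g$, so $\beta_0=0$, and (H) gives (i)--(iii).

Conversely, the form $\beta(\xi)\cdot\beta(\zeta)$ is invariant under $e_0$, which rotates the plane of $e_1$ and $e_2$. So it is diagonal, with $m_1=m_2$. We have $m_3>0$ by (ii), and $m_1=0$ would imply $m_3=0$. The Hessian of $P$ annihilates the vectors
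$\beta(e_a)$, and we diagonalize it on their orthogonal complement to obtain the Higgs fields. The invariance of $U$ gives the second relation in (\ref{masses}). The last statement is Theorem \ref{main}.
\end{proof}

At tree level this description goes back to \cite{CLT}; what is new is that it is also the answer in all orders. Let $\phi_{jy}$ be the component of $\phi_0$ with isospin $j$ and third component $\pm y$. The parameter $\gamma=m_3\cos\theta/m_1$ of \cite{G15} is given by the
familiar formula \cite{GHKD}
\be
\gamma^2=\frac{2\sum y^2|\phi_{jy}|^2}{\sum\big(j(j+1)-y^2\big)|\phi_{jy}|^2}.
\ee
For example, a single complex multiplet with $(j,y)=(3,2)$ and $P=(|\phi|^2-|\phi_0|^2)^2$ has $\gamma=1$. Its only neutral Higgs field is massive, so this model is gauge invariant in all orders. It contains no doublet, which shows that the list in \cite{G15} is not exhaustive.

\section{Conclusions}

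The conditions of causal gauge invariance for Yang-Mills models end in the third order. They require an invariant potential, invariant Yukawa couplings and the cancellation of the axial anomaly. When they hold, the identities (\ref{gauge}) can be satisfied in every order and for an
arbitrary switching function.

Two questions are not treated here. We have not studied the adiabatic limit. Also, when a neutral Higgs field is massless we have shown that a linear term is sufficient, but not that it is ever necessary. We expect that it is, when the one-loop potential of a pseudo-Goldstone field
\cite{We} is not stationary at the chosen vacuum.

\begin{thebibliography}{99}
\bibitem{BBH} G. Barnich, F. Brandt, M. Henneaux, {\it Local BRST cohomology in gauge theories}, Phys. Rep. {\bf338} (2000) 439.
\bibitem{BPS} A. Blasi, O. Piguet, S. P. Sorella, {\it Landau gauge and finiteness}, Nucl. Phys. B {\bf356} (1991) 154.
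\bibitem{BD} F. Brennecke, M. D\"utsch, {\it Removal of violations of the Master Ward Identity in perturbative QFT}, arXiv:0705.3160.
\bibitem{CLT} J. M. Cornwall, D. N. Levin, G. Tiktopoulos, {\it Derivation of gauge invariance from high-energy unitarity bounds on the $S$ matrix}, Phys. Rev. D {\bf10} (1974) 1145.
\bibitem{Du05} M. D\"utsch, {\it Proof of perturbative gauge invariance for tree diagrams to all orders}, hep-th/0502071.
\bibitem{Du15} M. D\"utsch, {\it Higgs mechanism and renormalization group flow: are they compatible?}, arXiv:1502.00099.
\bibitem{Du} M. D\"utsch, {\it From Classical Field Theory to Perturbative Quantum Field Theory}, Birkh\"auser, 2019.
\bibitem{DF} M. D\"utsch, K. Fredenhagen, {\it A local (perturbative) construction of observables in gauge theories: the example of QED}, Commun. Math. Phys. {\bf203} (1999) 71.
\bibitem{DKS} M. D\"utsch, F. Krahe, G. Scharf, {\it Gauge invariance in finite QED}, Nuovo Cim. A {\bf103} (1990) 903.
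\bibitem{DS} M. D\"utsch, G. Scharf, {\it Perturbative gauge invariance: the electroweak theory}, hep-th/9612091.
\bibitem{EG} H. Epstein, V. Glaser, {\it The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A {\bf19} (1973) 211.
\bibitem{Fr} M. B. Fr\"ob, {\it Anomalies in time-ordered products and applications to the BV-BRST formulation of quantum gauge theories}, arXiv:1803.10235.
\bibitem{Gax} D. R. Grigore, {\it The standard model and its generalizations in Epstein-Glaser approach to renormalization theory II: the fermion sector and the axial anomaly}, hep-th/9903206.
\bibitem{G01} D. R. Grigore, {\it Ward identities and renormalization of general gauge theories}, hep-th/0108083.
\bibitem{G07} D. R. Grigore, {\it Cohomological aspects of gauge invariance in the causal approach}, arXiv:0711.3986.
\bibitem{G15} D. R. Grigore, {\it Yang-Mills models in the causal approach: perturbation theory up to the second order}, arXiv:1505.02367.
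\bibitem{G18} D. R. Grigore, {\it Anomaly-free gauge models: a causal approach}, arXiv:1804.08276.
\bibitem{G19} D. R. Grigore, {\it Third order anomalies in the causal approach}, arXiv:1910.10640.
\bibitem{GHKD} J. F. Gunion, H. E. Haber, G. Kane, S. Dawson, {\it The Higgs Hunter's Guide}, Addison-Wesley, 1990.
\bibitem{Ho} S. Hollands, {\it Renormalized quantum Yang-Mills fields in curved spacetime}, Rev. Math. Phys. {\bf20} (2008) 1033.
\bibitem{HW} S. Hollands, R. M. Wald, {\it Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes}, Rev. Math. Phys. {\bf17} (2005) 227.
\bibitem{Hu} T. Hurth, {\it Non-abelian gauge theories: the causal approach}, Ann. Phys. {\bf244} (1995) 340.
\bibitem{Kr98} E. Kraus, {\it Renormalization of the electroweak standard model to all orders}, Ann. Phys. {\bf262} (1998) 155.
\bibitem{Kr02} E. Kraus, {\it Anomalies in quantum field theory: properties and characterization}, hep-th/0211084.
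\bibitem{Re} K.-H. Rehren, {\it Hidden gauge invariance}, arXiv:2605.01453.
\bibitem{Sc} G. Scharf, {\it Quantum Gauge Theories: A True Ghost Story}, Wiley, 2001.
\bibitem{We} S. Weinberg, {\it Perturbative calculations of symmetry breaking}, Phys. Rev. D {\bf7} (1973) 2887.
\bibitem{Za} J. Zahn, {\it Background independence and the Adler-Bardeen theorem}, arXiv:2209.02393.
\end{thebibliography}
\end{document}
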